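# Many-parameter integrable deformations of cluster maps of types A, D and E

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every Dynkin quiver gives rise to a birational map of finite order, a phenomenon known as Zamolodchikov periodicity. Grabowski, Hone and Kim constructed a two-parameter deformation of the map of type $A_{2N}$. They showed that it has a Laurentification and zero algebraic entropy, and proved Liouville integrability for $N\le 3$. We embed their maps in a family with $2N+2$ parameters, prove Liouville integrability for all $N$ and all parameter values, and lift the family to a cluster map with $2N+2$ frozen variables. The construction works in every simply-laced type. It gives $n+2$ parameters in type $A_n$, $n-1$ in type $D_n$, and $6,4,7$ in types $E_6,E_7,E_8$, where the square of the periodic map is deformed. The deformed maps are translations in an affine Weyl group acting on polygons in projective space.

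## 1. Introduction

Mutating once at each node of a Dynkin quiver, in an order compatible with the arrows, restores the quiver and defines a birational map $\varphi$. Fomin and Zelevinsky proved that $\varphi$ has finite order [FZ1]. In type $A_2$ it cyclically permutes the five cluster variables

$$L_0=x_1,\quad L_1=\frac{1+x_2}{x_1},\quad L_2=\frac{1+x_1}{x_2},\quad L_3=x_2,\quad L_4=\frac{1+x_1+x_2}{x_1x_2},$$

so their sum is a first integral.

Hone and Kouloukas [HK] found that suitable coefficients in the exchange relations destroy the periodicity but keep the map integrable, in types $A_2$, $A_3$ and $A_4$. Types $B_2$, $B_3$ and $D_4$ were treated in [HKM]. For $n=2N$, Grabowski, Hone and Kim [GHK] studied the map

$$x_1x_1'=1+ax_2,\qquad x_ix_i'=1+x_{i-1}'x_{i+1}\quad(1<i<n),\qquad x_nx_n'=1+bx_{n-1}'. \tag{1.1}$$

They lifted it to a cluster algebra of rank $4N+3$ with two frozen variables, showed that its degrees grow quadratically, and proved Liouville integrability for $N\le3$. Kim [Ki] obtained a two-parameter family with quadratic growth in type $D_{2N}$.

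Three questions were left open in [GHK]:

1. Is (1.1) Liouville integrable for all $N$?
2. Are there deformations with more frozen variables?
3. Is there a systematic construction for all Dynkin types?

We answer the first two affirmatively, and give a construction for all simply-laced types. Our Liouville integrable families (Theorem 5.1) have the following sizes.

| Type | $A_n$ | $D_n$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|
| Map deformed | $\varphi$ | $\varphi$ | $\varphi^2$ | $\varphi^2$ | $\varphi^2$ |
| Length $m$ of the polygon | $n+3$ | $n$ | $7$ | $5$ | $8$ |
| Parameters, $m-1$ | $n+2$ | $n-1$ | $6$ | $4$ | $7$ |

We know of no earlier integrable deformation in type $E$. In type $A_2$ the deformed map has four parameters, and its first integral is the weighted sum

$$H=c_1c_3L_0+c_2L_1+c_0c_3L_2+c_1L_3+c_0c_2L_4. \tag{1.2}$$

Several ingredients have earlier sources.

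- For polygons in the projective line, our flips are the staircase cross-ratio dynamics of [St], and our Lax matrix is of the type used in [AFIT]. Integrability of the related cross-ratio dynamics on twisted polygons is proved in [AFIT]; see also [GR].
- In higher dimension, the flips are a form of the Berenstein–Kazhdan Weyl group action [BK] on the geometric crystal of the Grassmannian [Fr, MN].
- Dynamics generated by refactorization appears in [Ve, Iz], and reflections realized by twin nodes of a quiver appear in [BGM].
- The degree bound uses the Gauss decomposition method of Noumi and Yamada [NY], and the count of integrals uses the inverse spectral method of [vMM, Kr].

What is new is the identification of these dynamics with deformed Dynkin cluster maps, together with the proofs of Liouville integrability for the cluster bracket and of the Laurent property.

### 1.1 Outline of the paper

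Section 2 describes deformed mutations in terms of twists along cluster variables, and introduces three spaces of polygons. In Section 3 we show that certain twists generate an affine Weyl group action with at most quadratic degree growth. Section 4 constructs a Lax matrix and proves Liouville integrability. Section 5 applies this to the Dynkin maps, and Section 6 gives the Laurentification.

## 2. Preliminaries

### 2.1 Y-seeds and twists

A Y-seed consists of a skew-symmetric $n\times n$ integer matrix $B=(b_{ij})$ and coordinates $y_1,\dots,y_n$ on a torus $X$. With $[b]_+=\max(b,0)$, mutation at $k$ acts by

$$y_k'=y_k^{-1},\qquad y_j'=y_j\,y_k^{[-b_{kj}]_+}(1+y_k)^{b_{kj}}\quad(j\ne k). \tag{2.1}$$

This is the rule of [FZ2] for $B^T$. It is obeyed by the monomials $y_j=\prod_i x_i^{b_{ji}}$ in the cluster variables, with frozen variables included. It respects the bracket $\{y_i,y_j\}=b_{ij}y_iy_j$. A *cluster map* is a sequence of mutations and permutations that restores $B$. It acts on $X$, and permutes the cluster variables by pullback.

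Let $f$ be a cluster variable. We use three results of Cao and Li [CL]:

- The seeds containing $f$ are connected by mutations at the other nodes.
- The lowest exponent $\nu_f(x)$ of $f$ in the Laurent expansion of a cluster variable $x$ is the same for all clusters containing $f$.
- If $x\neq f$ lies in a cluster with $f$, then $\nu_f(x)=0$.

The recurrence for denominator vectors [FZ2, (7.7)] reads

$$\nu_f(x_k)+\nu_f(x_k')=\min\Big(\sum_j[b_{kj}]_+\nu_f(x_j),\ \sum_j[-b_{kj}]_+\nu_f(x_j)\Big). \tag{2.2}$$

**Definition 2.1.** Choose a seed with $f=x_a$. For $c\in\mathbb C^*$, the *twist* $\sigma_f(c)$ multiplies $y_a$ by $c$ and fixes the other $y_j$.

By (2.1) this commutes with mutation at any $k\ne a$, so it does not depend on the seed. It is a Poisson map, and $g^{-1}\sigma_f(c)g=\sigma_{g^*f}(c)$ for every cluster map $g$.

With principal coefficients there is a bracket satisfying $\{\log x_a,y_b\}=\delta_{ab}y_b$ in every seed [GSV]. Hence $\sigma_f$ is the Hamiltonian flow of $\log f$. In any seed its generator is

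$$\xi_f=\sum_{a=1}^n\frac{\partial\log f}{\partial\log x_a}\;y_a\frac{\partial}{\partial y_a}. \tag{2.3}$$

When $B$ is invertible, a twist is a rescaling of the cluster. Moving rescalings through mutations turns a composition of twists and mutations into a composition of the deformed mutations $x_kx_k'=a_kM_k^++b_kM_k^-$ of [HK].

### 2.2 Deformed Dynkin maps

Let $\Gamma$ be $A_n$ ($n\ge2$), $D_n$ ($n\ge 4$), $E_6$, $E_7$ or $E_8$. In types $A$ and $D$, number the nodes along the diagram, with the fork last. In types $E_6,E_7,E_8$, let node 1 be an end node whose removal leaves $D_5,D_6,E_7$ respectively.

Set $b_{ij}=1$ for adjacent $i<j$, and let $\varphi=\mu_n\cdots\mu_1$. Let $u_i$ be the value of $y_i$ just before $\mu_i$ is applied. In these coordinates, $\sigma_{x_1}(c_1)\cdots\sigma_{x_n}(c_n)\varphi$ is the Y-system with coefficients

$$u_iu_i'=c_i\prod_{j\sim i,\ j<i}(1+u_j')\prod_{j\sim i,\ j>i}(1+u_j). \tag{2.4}$$

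**Example 2.2.** In (1.1) put $u_i=x_{i-1}'x_{i+1}$, with $x_0'=a$ and $x_{n+1}=b$. For even $n$ this change of variables is birational. It gives (2.4) with $c_1=a^2$, $c_n=b^2$ and all other $c_i=1$. So (1.1) is $\sigma_{x_1}(a^2)\sigma_{x_n}(b^2)\varphi$. The integrable $A_6$ family of [GHK] has a third parameter $a_5$, but the substitution $x_6\mapsto x_6/a_5$ reduces it to (1.1).

### 2.3 Liouville integrability

Let $\varrho$ be the corank of $B$. A Poisson map is *Liouville integrable* if it has $\varrho$ invariant Casimirs and $(n-\varrho)/2$ further first integrals in involution, all of them independent.

**Lemma 2.3.** *A birational Poisson map with $(n+\varrho)/2$ independent rational first integrals in involution is Liouville integrable.*

*Proof.* No larger independent family can be in involution, so every rational Casimir is algebraic over these integrals. Each Casimir therefore has a finite orbit. Symmetric functions of such orbits give $\varrho$ independent invariant Casimirs, which we complete with the given integrals. ∎

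### 2.4 Three spaces of polygons

Let $V=\mathbb C^k$. A *polygon* is a sequence of vectors $p_i$ and covectors $\ell_i$, each defined up to scale, such that

$$\ell_i(p_i)\ne0,\qquad \ell_i(p_{i+1})=0,\qquad p_{i+m}=Kp_i,\qquad \ell_{i+m}=\ell_iK^{-1}.$$

Polygons are taken modulo $GL(V)$. The rotation $\rho$ is given by $(\rho p)_i=p_{i+1}$ and $(\rho\ell)_i=\ell_{i+1}$.

Each of the following spaces is birational to the torus $X$ of a Y-seed. On each, $\rho$ is a cluster map, and there are cluster variables $f_i$, $i\in\mathbb Z/m$, with $\rho^*f_i=f_{i+1}$.

**(I) Closed polygons.** Here $K=1$, $2\le k\le m/2$, $m\ge5$, and $\ker\ell_i$ is spanned by $p_{i+1},\dots,p_{i+k-1}$. We use Scott's cluster structure on $Gr(k,m)$ [Sc]. It has type $A_{m-3}$ for $k=2$, and types $E_6,E_8$ for $(k,m)=(3,7),(3,8)$. One seed has as its quiver a $(k-1)\times(m-k-1)$ grid with diagonals. Put
$$f_i=\det(p_i,p_{i+2},\dots,p_{i+k}).$$
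Then $f_1$ is at a corner of the grid, and mutation there gives $f_2$.

**(II) Five flags in the plane.** Here $k=3$, $m=5$ and $K=1$. The flags are $F_i=(p_i,l_i)$, where $l_i=\ker\ell_{i-1}$. Each triangulation of the pentagon gives a seed [FG], with the following variables.

- There is a variable $\Delta(p_a,p_b,p_c)$ for each triangle. Its Y-variable is the triple ratio of $F_a,F_b,F_c$.
- There is a variable $\Delta(p_a,l_b)$ for each ordered pair joined by a side or a diagonal. It is frozen for a side. For a diagonal with adjacent triangles $abc$ and $abd$, its Y-variable is the cross-ratio of the lines $l_b,\ p_bp_c,\ p_bp_a,\ p_bp_d$.

Put $f_i=\Delta(p_i,l_{i+2})$.

**(III) Twisted polygons in the line.** Here $k=2$, $m\ge4$, and $K$ is arbitrary, with a chosen fixed point $p_\infty$. This is the space attached to a once-punctured $m$-gon, of type $D_m$ [FG, FST]. Normalize $p_\infty=(1,0)^T$ and $p_j=(\zeta_j,1)^T$, which also fixes the scale of $K$. The triangulation by radii has
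$$y_j=\frac{\zeta_{j+1}-\zeta_j}{\zeta_j-\zeta_{j-1}},$$
and its quiver is an oriented $m$-cycle. Let $f_i$ be the arc that cuts off vertex $i+1$. Exchanging the two fixed points of $K$ is a cluster map $\iota$ that fixes every $f_i$.

**Lemma 2.4.** *The exponent $\nu_{f_i}(f_j)$ equals $1$ if $j=i$, equals $-1$ if $j=i\pm1$, and is zero otherwise.*

*Proof.* In case (I), $f_i$ and $f_{i+1}$ are exchanged by a mutation. A $k$-set that is not weakly separated from $\{i,i+2,\dots,i+k\}$ must contain $i+1$ and omit $i$. Among the index sets of the $f_j$, this happens only for $j=i\pm1$. Weakly separated Plücker coordinates lie in a common cluster [OPS].

In case (II), non-crossing diagonals lie in a common triangulation. Changing a diagonal consists of mutating its two variables and then the two triangle variables. In each of the last two exchange relations, each monomial contains one of the two intermediate variables, to the first power. So (2.2) gives $-1$.

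In case (III), the denominator exponents are the crossing numbers of the arcs [FST]. ∎

## 3. Flips of polygons and degree growth

### 3.1 Twists in geometric terms

On $SL(V)$-invariant functions of vectors $v_1,v_2,\dots$, the standard Poisson bracket of matrices is

$$\{F,H\}=\tfrac12\sum_{i,j}\operatorname{sgn}(j-i)\,\partial_iF(v_j)\,\partial_jH(v_i). \tag{3.1}$$

Put $A_i=v_i\otimes\partial_iF\in\operatorname{End}V$. The sum of all the $A_i$ is a scalar, and $A_jv_j$ is a multiple of $v_j$. So on configurations of points, the Hamiltonian vector field of $F$ is

$$\dot v_j=(A_1+\dots+A_{j-1})v_j. \tag{3.2}$$

Adding one fixed endomorphism to all these partial sums does not change the field. If $F$ is the logarithm of a Plücker coordinate, each non-zero $A_i$ is the projector onto $v_i$ along the other vectors in that coordinate.

In case (I) take $v_i=p_i$. The bracket (3.1) is then compatible with the cluster structure [GSV, GL]: for some constant $\theta\ne0$,

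$$\{\log x_a,y_b\}=\theta\,\delta_{ab}\,y_b. \tag{3.3}$$

In case (II) take ten vectors, with $p_i=v_{2i-1}$ and $l_i=\langle v_{2i-2},v_{2i-1}\rangle$. The flows in the next proof are those of [WZ]; see also [Su].

**Lemma 3.1.** *Relation (3.3) also holds in case (II).*

*Proof.* By (3.2), the flow of $\log\Delta(p_a,l_b)$ moves only the flags strictly between $F_a$ and $F_b$. It moves them by $e^{t\Pi}$, where $\Pi$ is the projector onto $p_a$ along $l_b$. This transformation fixes $F_a$ and $F_b$, so the flow is trivial if $ab$ is a side. It acts trivially on the lines through $p_a$, and with multiplier $e^{\pm t}$ on the lines through $p_b$. So for a diagonal, only the Y-variable at $\Delta(p_a,l_b)$ changes, and it is multiplied by $e^{\pm t}$.

The flow of $\log\Delta(p_a,p_b,p_c)$ moves each of the three chains $F_a,\dots,F_b$ and $F_b,\dots,F_c$ and $F_c,\dots,F_a$ by a single projective transformation. These transformations fix $p_a,p_b,p_c$. So only the triple ratio of $abc$ changes, again by $e^{\pm t}$.

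Thus $\{\log x_a,\log y_b\}=\theta_b\delta_{ab}$ with $\theta_b=\pm1$. The matrix $\{\log y_a,\log y_b\}=b_{ab}\theta_b$ is skew-symmetric and the quiver is connected, so the $\theta_b$ are all equal. ∎

In all three cases, let $\Pi_i$ be the projector onto $p_i$ along $\ker\ell_{i+1}$. Let $\eta_i(c)$ apply $1+(c-1)\Pi_i$ to the point $p_{i+1}$ and the hyperplane $\ker\ell_i$. This is done periodically in $i$, and nothing else is moved.

**Proposition 3.2.** *There is a sign $\epsilon$, independent of $i$, such that $\eta_i(c)=\sigma_{f_i}(c^\epsilon)$.*

*Proof.* In cases (I) and (II), formula (3.2) shows that $\eta_i(e^t)$ is the flow of $\log f_i$. By (3.3) it is the twist, up to a constant rescaling of time. Both actions of $\mathbb C^*$ are effective, so the constant is $\pm1$.

In case (III), take a triangulation containing $f_i$. The vertex $p_{i+1}$ enters only the cross-ratio attached to $f_i$, and $\eta_i(c)$ multiplies this by $c^{\pm1}$.

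Conjugation by $\rho$ shows that the sign is the same for all $i$. ∎

### 3.2 The affine Weyl group

Attach a weight $\beta_i\in\mathbb C^*$ to each index, with $\beta_{i+m}=\beta_i$, and let $\rho$ shift the weights. The *flip* $s_i$ applies $\eta_i(\beta_i/\beta_{i+1})$ to the polygon and exchanges $\beta_i$ with $\beta_{i+1}$. If we scale the covectors so that $\ell_j(p_j)=\beta_j$, the flip is

$$p_{i+1}\mapsto p_{i+1}+\gamma p_i,\qquad \ell_i\mapsto\ell_i-\gamma\ell_{i+1},\qquad \gamma=\frac{\beta_i-\beta_{i+1}}{\ell_{i+1}(p_i)}. \tag{3.4}$$

It acts trivially on $X$ when $\beta_i=\beta_{i+1}$, and $s_i\rho=\rho s_{i+1}$.

**Proposition 3.3.** *The flips and $\rho$ define an action of the extended affine Weyl group $\widetilde W=\mathbb Z^m\rtimes S_m$. For all weights, a word of length $L$ in the flips acts on $X$ by a map of degree $O(L^2)$.*

*Proof.* Flips make sense more generally when $\beta_{i+m}=q\beta_i$ and $\ell_{i+m}=q\ell_iK^{-1}$. They are birational on $X$ for all parameter values. So identities and upper bounds on degrees pass from generic parameters to all parameters, and we may assume that the $\beta_j$, $j\in\mathbb Z$, are distinct.

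Let $G$ be the lower triangular matrix with entries $\ell_a(p_b)$, $a\ge b$. It acts on the space $\mathcal V$ of columns that vanish for all sufficiently negative indices. Let $\mathcal V_j$ be the subspace of columns vanishing at indices less than $j$. Then $G$ has eigenvectors $r_b\in e_b+\mathcal V_{b+1}$ with eigenvalues $\beta_b$. The $a$-th entry of $r_b$ is a combination of products $G_{aa_1}G_{a_1a_2}\cdots G_{a_sb}$ with $a>a_1>\dots>b$. Its coefficients depend only on the weights.

The flip (3.4) conjugates the full matrix $(\ell_a(p_b))$ by an upper unitriangular matrix. The first superdiagonal vanishes before and after the flip, so the same conjugation acts on $G$. A word in the flips therefore acts by

$$p'=pU,\qquad \ell'=U^{-1}\ell,\qquad G'=U^{-1}GU,\qquad \beta_j'=\beta_{w(j)},$$

where $U$ is banded and upper unitriangular, and $w$ is the affine permutation represented by the word.

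The space $\mathcal V_j$ is topologically spanned by the eigenvectors of $G'$ with eigenvalues $\beta'_l$, $l\ge j$. Hence $U\mathcal V_j$ is the closed span $\mathcal W_j$ of the $r_{w(l)}$ with $l\ge j$. The column $Ue_j$ is the unique element of $\mathcal W_j$ whose $j$-th entry is 1 and whose later entries vanish. So $U$ depends only on $w$, which gives the group action.

For a word of length $L$ we have $|w(l)-l|\le L$, so $\mathcal V_{j+L}\subset\mathcal W_j\subset\mathcal V_{j-L}$. Finding $Ue_j$ then means solving an $L\times L$ linear system. Its coefficients are polynomials of degree $O(L)$ in finitely many fixed rational functions of $y$. By Cramer's rule, $p_j'$ has degree $O(L^2)$. The same argument with rows bounds the degree of $\ell_j'$. The new Y-variables are fixed rational functions of finitely many of these, together with $K$ and $p_\infty$, which do not change. ∎

## 4. Liouville integrability

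### 4.1 The Lax matrix

Let $P_i$ be the projector onto $p_i$ along $\ker\ell_i$, and define

$$g_i(\lambda)=1-\lambda\beta_iP_i,\qquad M(\lambda)=g_1(\lambda)\cdots g_m(\lambda)\,K. \tag{4.1}$$

**Lemma 4.1.** *The polynomial $\det(z-M(\lambda))$ is invariant under $\widetilde W$.*

*Proof.* Since $\ell_i(p_{i+1})=0$, in the scaling of (3.4) we have
$$g_ig_{i+1}=1-\lambda(p_i\otimes\ell_i+p_{i+1}\otimes\ell_{i+1}).$$
This is unchanged by (3.4), so $s_1,\dots,s_{m-1}$ fix $M$. The rotation conjugates $M$ by $g_1$. These elements generate $\widetilde W$. ∎

### 4.2 Involutivity

**Proposition 4.2.** *The coefficients of $\det(z-M(\lambda))$ are in involution.*

*Proof.* Case (II) is the specialization of case (I) with $(k,m)=(3,10)$ in which every second weight is zero. So it suffices to treat (I) and (III), allowing zero weights.

Fix a generic $\lambda$. Let $H=\frac1s\operatorname{tr}M(\lambda)^s$, and set $\Phi_0=M(\lambda)^s$ and $\Phi_i=g_i^{-1}\Phi_{i-1}g_i$. In block form with respect to $P_i$, and with $t=1-\lambda\beta_i$,

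$$\Phi_{i-1}=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad \Phi_i=\begin{pmatrix}a&b/t\\ct&d\end{pmatrix}. \tag{4.2}$$

We show that the vector field

$$\dot p_j=\Phi_{j-1}p_j,\qquad \dot K=0 \tag{4.3}$$

is isospectral, and that it is a constant multiple of the Hamiltonian field of $H$.

*The field is isospectral.* For $i<j<i+k$, the product $g_{i+1}\cdots g_{j-1}$ fixes both $p_j$ and $\ell_i$. Hence $P_i\dot p_j=P_i\Phi_ip_j$. Differentiating $P_ip_i=p_i$ and $P_ip_j=0$ gives

$$\dot P_i=\begin{pmatrix}0&-b/t\\c&0\end{pmatrix}.$$

From (4.2) we get $\Phi_{i-1}g_i(\mu)-g_i(\mu)\Phi_i=(\lambda-\mu)\beta_i\dot P_i$. Also $\Phi_m=K\Phi_0K^{-1}$. Therefore
$$\dot M(\mu)=\frac{\mu}{\mu-\lambda}\,[\Phi_0,M(\mu)].$$

*The field is Hamiltonian in case (I).* Put $Z_i=\Phi_{i-1}-\Phi_i$. A variation $\delta P_i=[\Xi,P_i]$ contributes $\operatorname{tr}(\Xi Z_i)$ to $\delta H$. Let $E^i_j$, for $i\le j<i+k$, be the coordinate projectors of the basis $p_i,\dots,p_{i+k-1}$. The operators in (3.2) are then

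$$A_j=\sum_{i=j-k+1}^{j}E_j^iZ_i=Z_j+R_{j-1}-R_j,\qquad\text{where}\quad R_j=\sum_{i\le j<l<i+k}E_l^iZ_i .$$

By (4.2), $Z_i$ is block off-diagonal. So for $l>i$, the operator $E_l^iZ_i$ kills $p_{i+1},\dots,p_{i+k-1}$, and hence $R_{j-1}p_j=0$. It follows that

$$(A_1+\dots+A_{j-1})p_j=(\Phi_0+R_0)p_j-\Phi_{j-1}p_j .$$

The first term acts trivially on $X$, so the Hamiltonian field is minus (4.3).

*The field is Hamiltonian in case (III).* Rescaling $y_j$ dilates $\zeta_j,\dots,\zeta_{m+1}$ about $\zeta_j$. This inserts the dilation in front of $g_j$ in (4.1). Hence
$$h_j:=y_j\frac{\partial H}{\partial y_j}=(1,-\zeta_j)\,\Phi_{j-1}\,p_\infty .$$
Put $\delta_j=\zeta_{j+1}-\zeta_j$, so that $p_\infty=(p_{j+1}-p_j)/\delta_j$. Using (4.2) in the basis $p_j,p_{j+1}$, we find

$$h_j=d-c,\qquad h_{j+1}=a-b/t,\qquad \dot\zeta_j=c\,\delta_j,\qquad \dot\zeta_{j+1}=-(b/t)\,\delta_j .$$

Thus $\dot\delta_j/\delta_j=h_j+h_{j+1}-\operatorname{tr}\Phi_0$, and so $\dot y_j/y_j=h_{j+1}-h_{j-1}$. This is the Hamiltonian field of $H$ for the oriented cycle. ∎

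### 4.3 Independence

**Proposition 4.3.** *For every $\beta\in(\mathbb C^*)^m$, the coefficients of $\det(z-M(\lambda))$ include $(n+\varrho)/2$ independent functions.*

*Proof in case (I).* Let $d=\gcd(k,m)$. The grid quiver has $\pm B=C\otimes C'-(C\otimes C')^T$, where $C$ and $C'$ are the Euler matrices of the linear quivers $A_{k-1}$ and $A_{m-k-1}$. The matrix $C^{-1}C^T$ has the simple eigenvalues $-e^{2\pi ia/k}$ for $0<a<k$, and similarly for $C'$. Counting pairs of eigenvalues with product 1 gives $\varrho=d-1$. Hence

$$\frac{n+\varrho}2=\sum_{s=1}^{k-1}\Big(\Big\lfloor \frac{sm}{k}\Big\rfloor-s\Big).$$

Write $\prod_i(1-\lambda\beta_i)=\sum_r\varepsilon_r\lambda^r$, and consider the polynomials

$$R=(-1)^k\sum_r\varepsilon_r\lambda^r(1-z)^{[k-r]_+}+\sum_{\substack{0<s<k\\ s<r\le sm/k}}h_{s,r}\,\lambda^rz^{k-s}(1-z^{-1})^{[k-r]_+}.$$

They form an affine space of dimension $(n+\varrho)/2$. It is enough to show that a generic $R$ is the characteristic polynomial of some polygon.

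Since $m\ge2k$, the parameters $h_{r-1,r}$ with $2\le r\le k$ all occur. For generic $h$, the normalization $\mathcal C$ of the curve $R=0$ has the following properties.

- The point $(\lambda,z)=(0,1)$ has multiplicity $k$. The $h_{r-1,r}$ make its tangents distinct. This gives $k$ points $O_a$, at which $z=1$ and $\lambda$ has a simple zero.
- The parameter $h_{1,2}$ makes $\partial R/\partial z$ non-zero at the points $Q_i=(1/\beta_i,0)$. So the zero divisor of $z$ is $\sum_{i=1}^m Q_i$.
- Give $\lambda,z$ the weights $k,m$. The top part of $R$ is $\prod_{a=1}^d(z^{k/d}-\omega_a\lambda^{m/d})$, where the $\omega_a$ are constrained only by their product. So there are $d$ points $\infty_a$, at which $\lambda$ and $z$ have poles of orders $k/d$ and $m/d$.
- The curve is irreducible. Indeed, a proper monic factor of $R$ would take the value $\pm\prod_{i\in I}(1-\lambda\beta_i)$ at $z=0$, for some subset $I$. A proper subproduct of the $\omega_a$ would then equal $\pm\prod_{i\in I}\beta_i$, which is false for generic $h$.

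Extend the indices of $Q_i$ and $\infty_i$ periodically. Choose a generic effective divisor $D_1$ of degree equal to the genus, and put $D_{i+1}=D_i+\infty_i-Q_i$. Then $D_{i+m}=D_i-\operatorname{div}z$. By genericity, $\mathcal L(D_i-\infty_a)=0$ for all $i$ and $a$. So $\mathcal L(D_i)$ is spanned by a single function $\psi_i$, and we may take $\psi_{i+m}=z\psi_i$.

Let $D_i^+=D_{i+1}+\infty_{i+1}+\dots+\infty_{i+k-1}$. The functions $\psi_{i+1},\dots,\psi_{i+k}$ lie in $\mathcal L(D_i^+)$. They are independent, because each requires one more pole at infinity than those before it. This space has dimension at most $k$, and it also contains $(1-\lambda\beta_i)\psi_i$. Hence

$$(1-\lambda\beta_i)\psi_i=\sum_{j=1}^ka_{ij}\psi_{i+j} \tag{4.4}$$

for some constants $a_{ij}$.

Define $p_i=(\psi_i(O_1),\dots,\psi_i(O_k))$, so that $p_{i+m}=p_i$. Any $k$ consecutive $p_i$ are independent, because
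$$\mathcal L\Big(D_i^+-\sum_aO_a\Big)\cong\mathcal L(D_{i+1}-\infty_i)=0 .$$
At a generic point of $\mathcal C$, let $\chi_i$ be the covector with $\chi_i(p_j)=\psi_j$ for $i\le j<i+k$. Setting $\lambda=0$ in (4.4) gives $p_i=\sum_j a_{ij}p_{i+j}$. So (4.4) says that $\chi_{i+1}=\chi_ig_i(\lambda)$, and therefore $\chi_1M(\lambda)=z\chi_1$. Thus $R$ divides $\det(z-M(\lambda))$. Both are monic of degree $k$ in $z$, so they are equal.

*Proof in case (II).* The quiver has type $E_7$, as shown in the proof of Theorem 5.1, so $\varrho=1$ and we need four functions. Fix generic lines $l_i$, and let the vector $w_i$ represent $l_i\cap l_{i+1}$. Write $p_i=w_{i-1}-t_iw_i$, scale $\ell_i$ so that $\ell_i(w_{i-1})=1$, and put $N_i=w_i\otimes\ell_i$.

Both $g_i$ and $\Lambda^2g_i$ are affine in $\lambda$ and in $t_i$. Under $\Lambda^2V\cong V^*$, the coefficients of $\lambda t_i$ in them are $\beta_iN_i$ and $-\beta_iN_i^T$ respectively. Moreover,

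$$\operatorname{tr}N_1N_2=0,\qquad \operatorname{tr}N_1N_3=\ell_1(w_3)\ell_3(w_1)\ne0,\qquad \operatorname{tr}N_r\cdots N_1=\ell_1(w_r)\ne0\quad(r=3,4,5).$$

Order the monomials in $t$ by degree and then lexicographically. The coefficient of $\lambda^2$ in $\operatorname{tr}M$ has leading monomial $t_1t_3$. For $r=3,4,5$, the coefficient of $\lambda^r$ in $\operatorname{tr}\Lambda^2M$ has leading monomial $t_1\cdots t_r$. These four monomials are multiplicatively independent, so the four functions are algebraically independent.

*Proof in case (III).* The oriented cycle has $(n+\varrho)/2=\lfloor m/2\rfloor+1$. In the frames $(p_j,p_{j+1})$, the matrix $M$ is represented by

$$\prod_{j=1}^m\begin{pmatrix}0&-y_{j+1}(1-\lambda\beta_j)\\1&1+y_{j+1}\end{pmatrix}.$$

So $\det M(0)=y_1\cdots y_m$. For $1\le r\le m/2$, the coefficient of $\lambda^r$ in $\operatorname{tr}M$ has lowest-degree part $\sum_I\prod_{j\in I}\beta_jy_{j+1}$. Here $I$ runs over the $r$-subsets of $\mathbb Z/m$ with no two elements adjacent. In the lexicographic order starting from $y_2$, this sum has leading monomial $y_2y_4\cdots y_{2r}$. These monomials and $y_1\cdots y_m$ are multiplicatively independent. ∎

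**Theorem 4.4.** *In each of the cases (I)–(III), suppose that $w\in\widetilde W$ fixes $\beta\in(\mathbb C^*)^m$. Then $w$ induces a Liouville integrable map of $X$, and its $t$-th iterate has degree $O(t^2)$. In case (III) the same holds for $w\iota$.*

*Proof.* The map is Poisson by Proposition 3.2. Integrability follows from Lemmas 2.3 and 4.1 and Propositions 4.2 and 4.3. The element $w^t$ is a power of $\rho$ times a word of length $O(t)$, and $\rho^m$ acts trivially on $X$. So Proposition 3.3 gives the degree bound.

The involution $\iota$ commutes with $\widetilde W$, and up to conjugation it divides $M$ by $\det M(0)$. It therefore preserves the field generated by the first integrals. Its fixed subfield has the same transcendence degree. ∎

## 5. Integrable deformations of the Dynkin maps

Write $L_j=(\varphi^*)^jx_1$ and $\sigma_j=\sigma_{L_j}$, and let $m$ be as in the table of Section 1.

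**Theorem 5.1.**

1. *In types $A_n$ and $D_n$, the map*
$$\Psi_c=\sigma_0(c_0)\,\sigma_1(c_1)\cdots\sigma_{m-2}(c_{m-2})\,\varphi \tag{5.1}$$
*is Liouville integrable for every $c\in(\mathbb C^*)^{m-1}$. In type $A_{2N}$ this family contains the maps (1.1).*
2. *In types $E_6$, $E_7$ and $E_8$, the map $\sigma_{x_1}(c)\varphi^2$ is Liouville integrable for every $c\in\mathbb C^*$. This map is the Y-system (2.4) with $c_1=c$ at every second step and all other coefficients equal to 1. It belongs to a family of Liouville integrable deformations of $\varphi^2$ with $m-1$ parameters.*
3. *For every member of these families, the $t$-th iterate has degree $O(t^2)$, so the algebraic entropy is zero. Outside a countable union of proper subvarieties of the parameter space, the members have infinite order.*

*Proof.* (1) Use case (I) with $k=2$ for $A_n$, and case (III) for $D_n$. The Dynkin seed is the fan of arcs at vertex 1, with $x_1=f_1$. In type $D$ it includes the plain and notched radii. The mutations in $\varphi$ turn this seed into the fan at vertex 2, and exchange the two tags. So $\varphi=\rho$ in type $A$ and $\varphi=\rho\iota$ in type $D$. In both types, $L_j=f_{j+1}$.

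The element $s_1s_2\cdots s_{m-1}\rho$ fixes every $\beta$. It acts on $X$ as

$$\eta_1(\beta_2/\beta_1)\,\eta_2(\beta_3/\beta_1)\cdots\eta_{m-1}(\beta_m/\beta_1)\,\rho .$$

Take $\beta_1=1$ and $\beta_{j+2}=c_j^\epsilon$. By Proposition 3.2 this is $\Psi_c$, up to the factor $\iota$ in type $D$. So Theorem 4.4 applies.

In type $A_n$ we have $L_{n+1}=x_n$. By Example 2.2, the map (1.1) is the case $c_0=a^2$, $c_{n+1}=b^2$, with all other $c_j=1$.

(2) We first locate $f_1$ in the Dynkin diagram. Every cluster variable lies in the $\varphi$-orbit of some $x_j$. Deleting it from any seed that contains it leaves a quiver of type $\Gamma\setminus\{j\}$.

For $E_6$ and $E_8$, use case (I) with $k=3$. Deleting $f_1$ from the grid leaves a connected quiver. This quiver contains the grid for $Gr(3,m-1)$, which has type $D_4$ or $E_6$ respectively. The only possibilities for $\Gamma\setminus\{j\}$ are then $D_5$ and $E_7$ respectively.

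For $E_7$, use case (II) and the fan at vertex 1. Number the mutable variables $1,\dots,7$ in the order

$$\Delta(p_4,l_1),\ \ \Delta(p_1,l_4),\ \ \Delta(p_3,l_1),\ \ \Delta(p_1,l_3),\ \ \Delta(p_1,p_4,p_5),\ \ \Delta(p_1,p_3,p_4),\ \ \Delta(p_1,p_2,p_3).$$

Up to reversing all arrows, the quiver is

$$5\to1\to6\to2\to5,\qquad 6\to3\to7\to4\to6,\qquad 3\to1 .$$

Mutating successively at $2,4,5,7,6,7,3,4,5,2$ gives the path $1,3,5,2,7,6$, with node 4 attached to node 5. This is $E_7$. Node 1, which carries $f_4$, has not been mutated, and its removal leaves $D_6$.

In all three types we may therefore assume that $x_1=f_1$, after conjugating by a power of $\varphi$.

The group of direct cluster automorphisms of $E_6,E_7,E_8$ is cyclic of order $14,10,16$ respectively, and is generated by $\varphi$ [ASS]. This order is $2m$, while $\rho$ has order $m$. Hence $\varphi^2=\rho^e$ for some $e$ coprime to $m$.

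The element $w=s_1\rho^e$ permutes the weights by an $m$-cycle composed with the transposition $(1\,2)$. This permutation has two cycles, one containing 1 and the other containing 2. Give the weights the value 1 on the first cycle and $c^\epsilon$ on the second. Then $w$ fixes $\beta$ and acts as $\sigma_{x_1}(c)\varphi^2$, so Theorem 4.4 applies.

Now write $w=Tw_0$, with $T\in\mathbb Z^m$ a translation and $w_0\in S_m$. Since $w_0$ fixes $\beta$, it is a product of transpositions of equal weights. Each of these is conjugate to a flip between equal weights, and so acts trivially on $X$. Thus $w$ and $T$ induce the same map at this $\beta$.

The translation $T$ fixes all weights. By Theorem 4.4 it gives a Liouville integrable map for every $\beta$, depending on the $m-1$ ratios of the weights. This map equals $\varphi^2$ when the weights coincide.

(3) The degree bound is part of Theorem 4.4. For the last assertion it is enough to find one member of infinite order. Put $\Psi(c)=\sigma_{f_1}(c)\varphi^r$, with $r=1$ in types $A,D$ and $r=2$ in type $E$.

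Suppose that every $\Psi(c)$ has finite order. Then, for some $l\ge 1$, the identity $\Psi(c)^{2ml}=\mathrm{id}$ holds for uncountably many $c$, and hence for all $c$. The map $\varphi^r$ permutes the $f_i$ in a single cycle, so differentiating at $c=1$ gives $\sum_i\xi_{f_i}=0$. By (2.3), the product $f_1\cdots f_m$ then does not depend on any mutable variable of a cluster containing $f_1$. But by Lemma 2.4, the lowest exponent of $f_1$ in this product is $1-2=-1$. This is a contradiction. ∎

**Example 5.2.** In type $A_2$ we have $\epsilon=1$. With the frozen variables set to 1, $\operatorname{tr}P_iP_{i+2}=-f_{i+3}$. Hence
$$\operatorname{tr}M=2-\lambda\sum_i\beta_i-\lambda^2\sum_j\beta_j\beta_{j+3}L_j,$$
which gives the first integral (1.2). Now set $c=(a^2,1,1,b^2)$ and replace $(x_1,x_2)$ by $(x_1/b,\,ax_2)$. Then $H/b$ becomes

$$x_1+\frac ab\,x_2+\frac{1+a^2}{x_1}+\frac{a(1+b^2)}{b\,x_2}+a\Big(\frac{x_1}{x_2}+\frac{x_2}{x_1}+\frac1{x_1x_2}\Big),$$

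which is the integral $H_{A_2}$ of [GHK].

**Remark 5.3.** In type $A_n$ we have $\varphi^{n+3}=\mathrm{id}$, so
$$\Psi_c^{-1}=\varphi\,\sigma_0(c_{n+1}^{-1})\cdots\varphi\,\sigma_0(c_0^{-1}).$$
Thus the $A_n$ Y-system remains Liouville integrable when an arbitrary coefficient of period $n+2$ is placed at one end.

**Remark 5.4.** By Theorem 4.4, the element $s_1\cdots s_{m-1}\rho$ also gives a Liouville integrable deformation of the cyclic shift, with $m-1$ parameters, for every Grassmannian in case (I).

## 6. Laurentification

We now add one mutable node for each $f_i$. Put $\alpha_i=(\beta_i/\beta_{i+1})^\epsilon$. In this section the $\alpha_i$ may be treated as independent, as in the proof of Proposition 3.3.

For any seed, let $\boldsymbol\nu_i\in\mathbb Z^n$ be the vector with components $\nu_{f_i}(x_a)$. Define

$$Y=(y_1,\dots,y_n,\ \alpha_1y^{\boldsymbol\nu_1},\dots,\alpha_my^{\boldsymbol\nu_m}),\qquad \widetilde B=\Theta^TB\,\Theta,\qquad \Theta=(I\,|\,\boldsymbol\nu_1\cdots\boldsymbol\nu_m). \tag{6.1}$$

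**Theorem 6.1.** *Every element of $\widetilde W$ acts on $(y,\alpha)$ as a cluster map of the Y-seed $(\widetilde B,Y)$ of rank $n+m$, and so does $\iota$ in case (III). Consequently, the iterates of each map in Theorem 5.1 are Laurent monomials in coefficients and in tau functions that have the Laurent property.*

*Proof.* We first check that (6.1) commutes with mutation at $k\le n$. Write $\boldsymbol\nu=\boldsymbol\nu_i$ and $S_\pm=\sum_j[\pm b_{kj}]_+\boldsymbol\nu(j)$, so that $b:=\tilde b_{k,n+i}=S_+-S_-$. By (2.1) and (2.2),

$$(y')^{\boldsymbol\nu'}=y^{\boldsymbol\nu}\,y_k^{\,S_--\min(S_+,S_-)}(1+y_k)^b=y^{\boldsymbol\nu}\,y_k^{[-b]_+}(1+y_k)^b .$$

This is the mutation rule for $Y_{n+i}$. The matrix $\widetilde B$ consists of the brackets $\{\log Y_a,\log Y_b\}$, so it also mutates correctly. The maps $\rho$ and $\iota$ permute the $f_i$, so they extend to cluster maps of $\widetilde B$.

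In a seed with $f_i=x_a$ we have $\boldsymbol\nu_i=e_a$. So the transposition of the nodes $a$ and $n+i$ preserves $\widetilde B$. It exchanges $y_a$ with $\alpha_iy_a$ and fixes the other components of $Y$. It therefore acts on $X$ by $\sigma_{f_i}(\alpha_i)$, and on the parameters by

$$\alpha_i\mapsto\alpha_i^{-1},\qquad \alpha_j\mapsto\alpha_j\,\alpha_i^{-\nu_{f_j}(f_i)}\quad(j\ne i).$$

By Proposition 3.2 and Lemma 2.4, this is the flip $s_i$.

Finally, take the cluster algebra of $\widetilde B$ with principal coefficients, and call its cluster variables $\tau$. In every seed, $Y_j$ is a monomial in the coefficients times $\prod_l\tau_l^{\tilde b_{jl}}$ [FZ2, Proposition 3.9]. Each $\tau$ is a Laurent polynomial in the initial cluster. ∎

In type $A_{2N}$ the parameters themselves can serve as the frozen variables.

**Theorem 6.2.** *Let $n=2N$ and $c_j=a_j^2$ for $0\le j\le 2N+1$. Then $\Psi_c$ lifts, through a dominant monomial map, to a cluster map in a cluster algebra of rank $4N+3$ with the $2N+2$ frozen variables $a_j$. All iterates of the lift lie in*
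$$\mathbb Z[a_0,\dots,a_{2N+1}][\tau_1^{\pm1},\dots,\tau_{4N+3}^{\pm1}].$$

*Proof.* The map $\Psi_c$ is subtraction-free. It therefore acts on points with values in the tropical semifield $\mathbb P=\prod_j\operatorname{Trop}(a_j)$, in which $1\oplus a_j=1$.

In the $j$-th factor, every $c_l$ with $l\ne j$ becomes 1. So $\Psi_c$ reduces there to $\sigma_j(a_j^2)\varphi$, which is conjugate under $\varphi^j$ to $\sigma_0(a_j^2)\varphi$. By (2.4), the latter has the tropical fixed point $u=(a_j,1,\dots,1)$. Combining the factors gives a fixed point $y^\circ\in\mathbb P^n$ of $\Psi_c$.

The $\alpha_i$ are Laurent monomials in the $a_j$. Substituting $y^\circ$ in (6.1) therefore gives a tuple $Y^\circ\in\mathbb P^{n+m}$. Use it as the coefficient tuple of a seed of geometric type with matrix $\widetilde B$. The cluster map of Theorem 6.1 restores both $\widetilde B$ and $Y^\circ$, so it is a cluster map of this seed. The rank is $n+m=4N+3$.

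The quantities $Y_j=Y_j^\circ\prod_l\tau_l^{\tilde b_{jl}}$ obey (2.1). They have the form (6.1), because row $n+i$ of $\widetilde B$ is the combination of the first $n$ rows with coefficients $\boldsymbol\nu_i$. So $\tau\mapsto(Y_1,\dots,Y_n)$ intertwines the cluster map with $\Psi_c$. This projection is dominant because $B$ is invertible. The last assertion is the Laurent phenomenon for cluster algebras of geometric type. ∎

## 7. Conclusions

The deformed $A_{2N}$ maps of [GHK] are special members of a family of affine Weyl group translations. The whole family is Liouville integrable in every rank, and it has a Laurentification of the same rank $4N+3$ with $2N+2$ frozen variables. The same mechanism gives integrable deformations in all simply-laced types.

Three matters are not settled here. In type $E$ we have deformed $\varphi^2$, and we have not decided whether $\varphi$ itself has a non-periodic integrable deformation. The non-simply-laced types have not been treated. Finally, our parameter counts refer to the coefficients of the maps, equivalently to the zeros of $\det M(\lambda)$ up to scale, and we have not classified the maps up to birational conjugacy.
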